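\documentclass[onecolumn,journal,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}

\newcommand{\mrm}{\mathrm}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\rva}{\mathsf{a}}\newcommand{\rvb}{\mathsf{b}}
\newcommand{\rvc}{\mathsf{c}}\newcommand{\rve}{\mathsf{e}}
\newcommand{\rvk}{\mathsf{k}}\newcommand{\rvl}{\mathsf{l}}
\newcommand{\rvm}{\mathsf{m}}\newcommand{\rvr}{\mathsf{r}}
\newcommand{\rvs}{\mathsf{s}}\newcommand{\rvt}{\mathsf{t}}
\newcommand{\rvu}{\mathsf{u}}\newcommand{\rvv}{\mathsf{v}}
\newcommand{\rvw}{\mathsf{w}}\newcommand{\rvx}{\mathsf{x}}
\newcommand{\rvy}{\mathsf{y}}\newcommand{\rvz}{\mathsf{z}}

\title{Secret-Key Capacity with Correlated Sources and Channels: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
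\maketitle

\begin{abstract}
We revisit secret-key generation between two terminals that observe
correlated sources and are connected by a wiretap channel. Khisti, Diggavi
and Wornell bounded the capacity of this model from both sides and
determined it for reversely degraded parallel channels. We give a short,
self-contained proof of both bounds and of the capacity theorem. In the
coding scheme the two terminals apply the same selection rule to their own
observations, and the key is a random label of the selected word.
Reliability follows from one exponential integral. Secrecy follows from a
pointwise inequality that holds for every encoder, so the proof needs no
wiretap code, no soft-covering lemma and no decoder for the eavesdropper.
The argument yields strong secrecy and extends to an eavesdropper with a
degraded source.
\end{abstract}

\section{Introduction}

Two terminals can obtain a secret key from either of two physical resources.
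One is a noisy channel on which the receiver has an advantage over the
eavesdropper~\cite{wyner,ck}. The other is a pair of correlated sources,
together with a public link of unlimited~\cite{maurer,ac} or
limited~\cite{cn} rate.

Khisti, Diggavi and Wornell~\cite{kdw} studied terminals that have both
resources and no public link. Their main theorem gives the secret-key
capacity for a product of reversely degraded channels. Their code combines a
Wyner-Ziv codebook, a wiretap codebook and a key codebook. Its analysis uses
a covering argument, two packing arguments, the near uniformity of the
Wyner-Ziv index, the known equivocation of wiretap codes, and an auxiliary
decoder for the eavesdropper. The analysis is then adapted to a
superposition code.

Here we prove the theorem without citing any coding theorem. The sender
selects one word $s$, which contains both the source description and the
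channel codeword. We compare the conditional probabilities of $s$ given the
observations $u^N$ of the sender, $r$ of the receiver and $e$ of the
eavesdropper. For a key with $K$ values, the rate conditions of~\cite{kdw}
amount to saying that, with high probability,
\begin{equation}
K\,p(s|e)\ \ll\ p(s|u^N)\ \ll\ p(s|r). \label{eq:idea}
\end{equation}
The right inequality lets the receiver find $s$. The left one makes $s$ hard
to guess, \emph{by whatever rule it was selected}, because a rule cannot
select a word with probability greater than one. This observation replaces
the equivocation analysis.

In related work, Prabhakaran, Eswaran and Ramchandran~\cite{per}
independently obtained the same rate from a coding theorem for wiretap
channels with state; see also~\cite{kdwstate}. We follow them in treating
the source and channel auxiliaries as one variable. More general schemes
appear in~\cite{bassi,bunin}. The one in~\cite{bunin} attains semantic
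security with a superposition codebook, a likelihood encoder and two
soft-covering lemmas. Random binning~\cite{osrb} offers another route, in
which the actual protocol is approximated in total variation by an auxiliary
one. Our proof involves no approximation of distributions.

The selection rule that we use is due to Li and El Gamal~\cite{sfrl}, and
its error bound is the finite case of the Poisson matching lemma of Li and
Anantharam~\cite{pml}. That lemma has been applied to key generation over a
rate-limited link~\cite{hsk} and to wiretap channels~\cite{pml,liuli};
in~\cite{pml} secrecy comes from a separate soft-covering bound. Random
labeling is the usual privacy amplification~\cite{bbcm}, and the auxiliary
variable in our converse is that of Wyner and Ziv~\cite{wz}. We prove what
we need of each. Our contribution is the reduction to~\eqref{eq:idea} and
the resulting secrecy argument.

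Section~\ref{sec:problem} defines the model and Section~\ref{sec:results}
states the results. Sections~\ref{sec:ach} and~\ref{sec:conv} prove the two
bounds, and Section~\ref{sec:rev} deduces the capacity theorem.
Section~\ref{sec:side} adds side information at the eavesdropper, and
Section~\ref{sec:concl} concludes.

\section{Problem Statement}
\label{sec:problem}

All alphabets are finite and logarithms are natural. Sans-serif letters
denote random variables.

\subsection{Codes and achievable rates}

Fix $\beta>0$ and let $N=\lfloor\beta n\rfloor$. The sender observes
$\rvu^N$ and the receiver observes $\rvv^N$, where the pairs
$(\rvu_j,\rvv_j)$ are i.i.d.\ with law $p_{\rvu,\rvv}$. From $\rvu^N$ and
private randomness, the sender computes a key $\rvk$ and an input $\rvx^n$
to a memoryless channel $p_{\rvy,\rvz|\rvx}$. The receiver computes $\rvl$
from $(\rvv^N,\rvy^n)$, and the eavesdropper sees $\rvz^n$. A rate $R$ is
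\emph{achievable} if some sequence of such codes satisfies
\begin{equation}
\Pr(\rvk\ne\rvl)\to0,\qquad H(\rvk)\ge nR-o(n),\qquad
I(\rvk;\rvz^n)=o(n). \label{eq:def}
\end{equation}
We write $C_\mrm{key}$ for the supremum of these rates.

As usual, the key alphabet has size $\exp(O(n))$. This convention is
implicit in the use of Fano's inequality in~\cite{kdw}, and it is necessary.
Without it, a key that consists of $n^3$ private random bits with
probability $1/n$, and is constant otherwise, would satisfy~\eqref{eq:def}
for every $R$.

\subsection{Parallel channels}

\begin{defn}\label{def:rev}
The channel is a \emph{reversely degraded product} of $M$ subchannels if
$p(y,z|x)=\prod_{i=1}^M p_i(y_i,z_i|x_i)$ and, for each $i$, either
$\rvx_i\to\rvy_i\to\rvz_i$ or $\rvx_i\to\rvz_i\to\rvy_i$ is a Markov chain.
\end{defn}

\section{Statement of Main Results}
\label{sec:results}

For auxiliary variables with $\rvt\to\rvu\to\rvv$ and
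$\rvb\to\rva\to\rvx\to(\rvy,\rvz)$, put
\begin{align*}
R_\mrm{ch}&=I(\rva;\rvy), &
R^-_\mrm{eq}&=I(\rva;\rvy|\rvb)-I(\rva;\rvz|\rvb),\\
R_\mrm{s}&=I(\rvt;\rvv), &
R_\mrm{wz}&=I(\rvt;\rvu)-I(\rvt;\rvv)=I(\rvt;\rvu|\rvv).
\end{align*}
The next two bounds hold for every channel. They and the theorems below are
numbered as in the arXiv version of~\cite{kdw}.

\begin{lemma}\label{lem:lower}
If $\beta R_\mrm{wz}\le R_\mrm{ch}$, then every rate below
\[
R^-_\mrm{key}=\beta R_\mrm{s}+R^-_\mrm{eq}
\]
is achievable, even with $I(\rvk;\rvz^n)\to0$.
\end{lemma}

\begin{lemma}\label{lem:upper}
We have
\[
C_\mrm{key}\le\max\{\beta R_\mrm{s}+I(\rvx;\rvy|\rvz)\},
\]
where the maximum is over inputs $\rvx$ and variables $\rvt\to\rvu\to\rvv$
with at most $|\cU|+1$ values such that $\beta R_\mrm{wz}\le I(\rvx;\rvy)$.
\end{lemma}

\subsection{Reversely degraded parallel channels}

\begin{thm}[\cite{kdw}]\label{thm:main}
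For a channel as in Definition~\ref{def:rev},
\begin{equation}
C_\mrm{key}=\max\Big\{\beta I(\rvt;\rvv)
+\sum_{i=1}^M I(\rvx_i;\rvy_i|\rvz_i)\Big\}, \label{eq:cap}
\end{equation}
the maximum being over mutually independent $\rvx_1,\dots,\rvx_M,\rvt$ with
$\rvt\to\rvu\to\rvv$ and
\begin{equation}
\beta\{I(\rvt;\rvu)-I(\rvt;\rvv)\}\le\sum_{i=1}^M I(\rvx_i;\rvy_i).
\label{eq:capcons}
\end{equation}
It is enough to let $\rvt$ take $|\cU|+1$ values.
\end{thm}

\subsection{Remarks}

\begin{enumerate}
\item In~\cite{kdw}, Lemma~\ref{lem:lower} is stated with leakage $o(n)$ and
under the further hypothesis $I(\rvb;\rvy)\le I(\rvb;\rvz)$. As
in~\cite{per}, that hypothesis is not needed.
\item The proofs include equality in the rate constraint, channels of zero
capacity, and the cardinality bound. We do not revisit the Gaussian and
public-discussion variants in~\cite{kdw}.
\end{enumerate}

\subsection{Side information at the eavesdropper}

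Suppose that the source has a third component $\rvw^N$, seen by the
eavesdropper, so that the secrecy condition becomes
$I(\rvk;\rvz^n,\rvw^N)=o(n)$. The following is proved in~\cite{kdw} for a
single degraded channel; for products see~\cite{per}.

\begin{thm}\label{thm:side}
If $\rvu\to\rvv\to\rvw$, then Theorem~\ref{thm:main} holds with
$\rvt\to\rvu\to(\rvv,\rvw)$ and with $I(\rvt;\rvv)-I(\rvt;\rvw)$ in place of
$I(\rvt;\rvv)$ in~\eqref{eq:cap}. The constraint~\eqref{eq:capcons} is
unchanged.
\end{thm}

\section{Achievability: Proof of Lemma~\ref{lem:lower}}
\label{sec:ach}

Let $R^-_\mrm{key}>0$, since otherwise there is nothing to prove. Until
Section~\ref{sec:zero}, let $R_\mrm{ch}>0$. For small $\delta>0$ we may then
assume that
\begin{equation}
\beta R_\mrm{wz}=R_\mrm{ch}-\delta. \label{eq:tight}
\end{equation}
Indeed, discarding a fraction $\delta/R_\mrm{ch}$ of the source symbols
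reduces $\beta$ enough to give ``$\le$'', at a cost in $R^-_\mrm{key}$ that
vanishes with $\delta$. To remove any slack, the sender generates private
i.i.d.\ symbols and appends them to both $\rvu$ and $\rvt$. This leaves
$R_\mrm{s}$ unchanged and increases $R_\mrm{wz}$ by their entropy, which can
be any nonnegative number. It now suffices to achieve the rate
$R^-_\mrm{key}-2\delta>0$. Put
\[
K=\lceil\exp(n(R^-_\mrm{key}-2\delta))\rceil,\qquad
L=\lceil\exp(nI(\rvb;\rvy))\rceil .
\]

\subsection{Codebook Construction}

A list of sequences $b^n(1),\dots,b^n(L)$ defines a \emph{reference law} $p$
as follows. The index $\rvm$ is uniform on $\{1,\dots,L\}$, and
$(\rva^n,\rvy^n,\rvz^n)$ is drawn letter by letter from $\rvb^n=b^n(\rvm)$
through $p_{\rva,\rvy,\rvz|\rvb}$. Independently,
$(\rvt^N,\rvu^N,\rvv^N)$ is i.i.d. The \emph{word}, the receiver's
observation and the eavesdropper's observation are
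\[
\rvs=(\rvm,\rva^n,\rvt^N),\qquad \rvr=(\rvv^N,\rvy^n),\qquad
\rve=(\rvm,\rvz^n).
\]
Thus we concede $\rvm$ to the eavesdropper. An outcome
$\omega=(s,u^N,v^N,y^n,z^n)$ has probability
\begin{equation}
p(\omega)=\mu(\omega)\,p(s|u^N),\qquad\text{where }\
\mu(\omega)=p(u^N,v^N)\,p(y^n,z^n|a^n). \label{eq:p}
\end{equation}
For $\eps>0$, let $\cG$ be the set of outcomes with $p(\omega)>0$ and
\begin{subequations}
\begin{align}
p(s|u^N)&\le\eps\,p(s|r), \label{eq:G1}\\
K\,p(s|e)&\le\eps\,p(s|u^N). \label{eq:G2}
\end{align}
\end{subequations}

\begin{lemma}\label{lem:good}
There are lists, and an $\eps$ exponentially small in $n$, for which
$p(\cG)\ge1-\eps$.
\end{lemma}

\begin{IEEEproof}
For every list,
\begin{align*}
p(\rvs|\rvu^N)&=L^{-1}\,p(\rva^n|\rvb^n)\,p(\rvt^N|\rvu^N),\\
p(\rvs|\rvr)&=\pi\,p(\rva^n|\rvb^n,\rvy^n)\,p(\rvt^N|\rvv^N),\\
p(\rvs|\rve)&=p(\rva^n|\rvb^n,\rvz^n)\,p(\rvt^N),
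\end{align*}
where each $p$ on the right is a product of single-letter probabilities and
$\pi=p(\rvy^n|\rvb^n)/\sum_{m}p(\rvy^n|b^n(m))$ is the posterior
probability of $\rvm$.

Draw all letters of the list independently from $p_\rvb$. Then
$(\rvb^n,\rva^n,\rvy^n,\rvz^n)$ is i.i.d. Say that a positive random
quantity $Q$ has \emph{exponent} $h$ if
$\Pr(|\frac1n\log Q+h|>\gamma)$ is exponentially small for each $\gamma>0$.
By the Chernoff bound, each product above has the corresponding entropy per
channel use as its exponent. The other $L-1$ sequences in the list are
independent of $(\rvb^n,\rvy^n)$, so
\[
E[\,1/\pi\mid\rvm,\rvb^n,\rvy^n\,]\le
1+L\prod_{j=1}^n\frac{p_\rvy(\rvy_j)}{p_{\rvy|\rvb}(\rvy_j|\rvb_j)} .
\]
The right side has exponent $0$ by the choice of $L$. Since $\pi\le1$,
Markov's inequality shows that $\pi$ has exponent $0$. The three conditional
probabilities therefore have exponents
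\begin{align*}
h_u&=I(\rvb;\rvy)+H(\rva|\rvb)+\beta H(\rvt|\rvu),\\
h_r&=H(\rva|\rvb,\rvy)+\beta H(\rvt|\rvv),\\
h_e&=H(\rva|\rvb,\rvz)+\beta H(\rvt).
\end{align*}
Here $h_u-h_r=R_\mrm{ch}-\beta R_\mrm{wz}=\delta$ and
$h_e-h_r=R^-_\mrm{key}$. Hence both $p(\rvs|\rvu^N)/p(\rvs|\rvr)$ and
$Kp(\rvs|\rve)/p(\rvs|\rvu^N)$ have exponent $\delta$. The probability that
either exceeds $\exp(-n\delta/2)$ is exponentially small on average over the
list, and so also for some list.
\end{IEEEproof}

Fix such a list. Give each word $s$ a \emph{weight} $\xi_s$, exponentially
distributed with mean one, and a \emph{label} $\kappa(s)$, uniform on
$\{1,\dots,K\}$, all independently. The weights and labels form the code and
are known to all three parties.

\subsection{Encoding and Decoding}

The sender and the receiver select the words
\[
f(u^N)=\arg\min_s\frac{\xi_s}{p(s|u^N)},\qquad
g(r)=\arg\min_s\frac{\xi_s}{p(s|r)},
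\]
where $\xi_s/0=\infty$ and ties have probability zero. Their keys are
$\rvk=\kappa(f(\rvu^N))$ and $\rvl=\kappa(g(\rvr))$. The sender forms
$\rvx^n$ by passing the component $a^n$ of its word through
$p_{\rvx|\rva}$. For fixed weights, the actual law of the outcome is thus
\begin{equation}
q(\omega)=\mu(\omega)\,\mathbf 1\{f(u^N)=s\}. \label{eq:q}
\end{equation}
It does not depend on the labels, and it vanishes wherever $p$ does.

\subsection{Error Probability Analysis}

Fix a word $s$ and numbers $c_{s'}\ge0$ with $c_s=1$. Conditioning on
$\xi_s$ gives
\[
\Pr(\xi_{s'}\ge c_{s'}\xi_s\text{ for all }s')
=\int_0^\infty\exp\Big(-\tau\sum_{s'}c_{s'}\Big)d\tau
=\frac1{\sum_{s'}c_{s'}} .
\]
The choice $c_{s'}=p(s'|u^N)/p(s|u^N)$ gives $\Pr(f(u^N)=s)=p(s|u^N)$. By
\eqref{eq:p} and~\eqref{eq:q}, the average over the weights is therefore
\begin{equation}
E[q(\omega)]=p(\omega). \label{eq:mean}
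\end{equation}
For $\omega\in\cG$, let $c_{s'}$ instead be the larger of
$p(s'|u^N)/p(s|u^N)$ and $p(s'|r)/p(s|r)$. Bounding the larger by the sum
and using~\eqref{eq:G1}, we get
\[
\Pr(f(u^N)=g(r)=s)\ge\Big(\frac1{p(s|u^N)}+\frac1{p(s|r)}\Big)^{-1}
\ge\frac{p(s|u^N)}{1+\eps}.
\]
Multiply by $\mu(\omega)$ and sum over $\cG$. On average over the code, the
two words agree with probability at least $p(\cG)/(1+\eps)$, so
\begin{equation}
E[\Pr(\rvk\ne\rvl)]\le2\eps. \label{eq:err}
\end{equation}

\subsection{Secrecy Analysis}
\label{sec:secrecy}

Fix the weights. The indicator in~\eqref{eq:q} is at most one, so for
$\omega\in\cG$ inequality~\eqref{eq:G2} gives
\[
q(\omega)\le\mu(\omega)=\frac{p(\omega)}{p(s|u^N)}
\le\frac\eps K\,\frac{p(\omega)}{p(s|e)} .
\]
Let $q_\cG(s,e)$ be the $q$-probability of the outcomes in $\cG$ with given
$s$ and $e$. Summing over these outcomes yields
\begin{equation}
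q_\cG(s,e)\le\frac\eps K\,p(e). \label{eq:key}
\end{equation}
This is the central inequality, and it uses no property of $f$. It extends
the familiar bound on the probability of a quantizer output (compare the
proof of~\cite[Lemma~3]{kdw}) to the whole word, taken jointly with the
eavesdropper's observation.

Now consider, under $q$,
\[
\Delta=\log K-H(\rvk|\rve)=\sum_\omega q(\omega)\log\rho(s,e),
\qquad\text{where }\
\rho(s,e)=K\!\!\sum_{s':\,\kappa(s')=\kappa(s)}\!\!q(s'|e).
\]
Here and below, terms of zero $q$-probability are omitted. A word $s'\ne s$
has the same label as $s$ with probability $1/K$, so the average of
$\rho(s,e)$ over the labels is at most $Kq(s|e)+1$. Use
$\log\rho\le\rho-1$ on $\cG$ and $\rho\le K$ off $\cG$. Then,
by~\eqref{eq:key},
\begin{align*}
E_\kappa[\Delta]
&\le q(\cG^c)\log K+\sum_{s,e}q_\cG(s,e)\,K\,q(s|e)\\
&\le q(\cG^c)\log K+\eps\sum_{s,e}p(e)\,q(s|e)
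\ \le\ q(\cG^c)\log K+\eps .
\end{align*}
By~\eqref{eq:mean}, the average of $q(\cG^c)$ over the weights is
$p(\cG^c)\le\eps$. Adding~\eqref{eq:err}, we find one choice of weights and
labels for which
\[
\Pr(\rvk\ne\rvl)+\Delta\le\eps\,(3+\log K)\longrightarrow0 .
\]
Finally, $\Delta=\{\log K-H(\rvk)\}+I(\rvk;\rvm,\rvz^n)$ is a sum of two
nonnegative terms. So $\Pr(\rvk\ne\rvl)$, $\log K-H(\rvk)$ and
$I(\rvk;\rvz^n)$ all tend to zero, as required.

\subsection{The Case $R_\mrm{ch}=0$}
\label{sec:zero}

In this case $R^-_\mrm{eq}\le I(\rva;\rvy)=0$, so nothing is lost by taking
$\rva$ and $\rvb$ constant. Run the same scheme without the
reduction~\eqref{eq:tight}. The rate constraint forces
$I(\rvt;\rvu|\rvv)=0$, so $p(t|u)=p(t|u,v)=p(t|v)$ whenever $p(u,v)>0$. The
two terminals then minimize the same function and always agree, and we can
drop~\eqref{eq:G1} from the definition of $\cG$. Since now $h_u=h_r$, the
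ratio $Kp(\rvs|\rve)/p(\rvs|\rvu^N)$ has exponent $2\delta$. Thus
Lemma~\ref{lem:good}, equation~\eqref{eq:mean} and
Section~\ref{sec:secrecy} apply as before. This completes the proof of
Lemma~\ref{lem:lower}.

\section{Proof of the Upper Bound (Lemma~\ref{lem:upper})}
\label{sec:conv}

Take codes that satisfy~\eqref{eq:def} and put $\rvc=(\rvk,\rvy^n)$. Fano's
inequality gives $H(\rvk|\rvy^n,\rvv^N)=o(n)$. Together with the chain
$(\rvk,\rvu^N,\rvv^N)\to\rvx^n\to(\rvy^n,\rvz^n)$, this implies
\begin{align}
nR-o(n)&\le I(\rvk;\rvy^n,\rvv^N)-I(\rvk;\rvz^n)\notag\\
&\le I(\rvk;\rvy^n|\rvz^n)+I(\rvk;\rvv^N|\rvy^n)
\le I(\rvx^n;\rvy^n|\rvz^n)+I(\rvc;\rvv^N), \label{eq:c1}\\
I(\rvc;\rvu^N|\rvv^N)&\le I(\rvy^n;\rvu^N|\rvv^N)+H(\rvk|\rvy^n,\rvv^N)
\le I(\rvx^n;\rvy^n)+o(n). \label{eq:c2}
\end{align}

Let $(\rvx,\rvy,\rvz)$ be the channel symbols at a uniformly random time.
Then $H(\rvy^n)\le nH(\rvy)$ and $H(\rvy^n|\rvz^n)\le nH(\rvy|\rvz)$. The
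channel is memoryless, so both become equalities when the input is added to
the conditioning. Hence
\begin{equation}
I(\rvx^n;\rvy^n)\le nI(\rvx;\rvy),\qquad
I(\rvx^n;\rvy^n|\rvz^n)\le nI(\rvx;\rvy|\rvz). \label{eq:chan}
\end{equation}

For the source terms put $\rvt_j=(\rvc,(\rvv_i)_{i\ne j})$. Given $\rvu_j$,
the symbol $\rvv_j$ is independent of the other source pairs, the sender's
randomness and the channel noise, so $\rvt_j\to\rvu_j\to\rvv_j$. Let $J$ be
uniform on $\{1,\dots,N\}$ and independent of all else, and set
$\rvt=(J,\rvt_J)$ and $(\rvu,\rvv)=(\rvu_J,\rvv_J)$. Then
$\rvt\to\rvu\to\rvv$, and
\begin{align*}
I(\rvc;\rvv^N)&=\sum_j I(\rvc,\rvv^{j-1};\rvv_j)\le NI(\rvt;\rvv),\\
I(\rvc;\rvu^N|\rvv^N)&\ge\sum_j\{H(\rvu_j|\rvv_j)-H(\rvu_j|\rvc,\rvv^N)\}
=NI(\rvt;\rvu|\rvv).
\end{align*}
Substituting in~\eqref{eq:c1} and~\eqref{eq:c2} gives
\begin{equation}
R\le\beta R_\mrm{s}+I(\rvx;\rvy|\rvz)+o(1),\qquad
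\beta R_\mrm{wz}\le I(\rvx;\rvy)+o(1). \label{eq:single}
\end{equation}

To bound the alphabet of $\rvt$, keep the laws $p(u|t)$ fixed and vary the
masses $p(t)\ge0$. Preserving $p_\rvu$ and $H(\rvu|\rvv,\rvt)$ imposes
$|\cU|+1$ linear equations, which define a nonempty polytope. The linear
function $H(\rvv|\rvt)$ is minimized at a vertex, and a vertex has at most
$|\cU|+1$ nonzero coordinates. Moving there preserves $R_\mrm{wz}$ and does
not decrease $R_\mrm{s}$. The pairs $(p_\rvx,p_{\rvt|\rvu})$ now lie in a
compact set that does not depend on $n$, and a convergent subsequence
removes the $o(1)$ terms from~\eqref{eq:single}. This proves
Lemma~\ref{lem:upper}.

\section{Reversely Degraded Channels: Proof of Theorem~\ref{thm:main}}
\label{sec:rev}

The two bounds are matched as in~\cite{kdw}. The subadditivity argument
behind~\eqref{eq:chan}, applied across subchannels, gives
\[
I(\rvx;\rvy)\le\sum_i I(\rvx_i;\rvy_i),\qquad
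I(\rvx;\rvy|\rvz)\le\sum_i I(\rvx_i;\rvy_i|\rvz_i).
\]
The terms of~\eqref{eq:cap} and~\eqref{eq:capcons} depend only on
$p_{\rvt|\rvu}$ and the marginals of the $\rvx_i$, so these variables may be
taken independent. Lemma~\ref{lem:upper} thus gives ``$\le$''
in~\eqref{eq:cap}, with the cardinality bound.

Conversely, take independent inputs and a variable $\rvt$ that
satisfy~\eqref{eq:capcons}. Let $F$ be the set of $i$ with
$\rvx_i\to\rvy_i\to\rvz_i$, and choose $\rva=(\rvx_1,\dots,\rvx_M)$ and
$\rvb=(\rvx_i)_{i\notin F}$. Then $R_\mrm{ch}=\sum_i I(\rvx_i;\rvy_i)$ and
\[
R^-_\mrm{eq}=\sum_{i\in F}\{I(\rvx_i;\rvy_i)-I(\rvx_i;\rvz_i)\}
=\sum_{i=1}^M I(\rvx_i;\rvy_i|\rvz_i),
\]
because $I(\rvx_i;\rvy_i|\rvz_i)=0$ for $i\notin F$. Lemma~\ref{lem:lower}
gives ``$\ge$'', and the theorem follows.

\section{Side Information at the Eavesdropper: Proof of
Theorem~\ref{thm:side}}
\label{sec:side}

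By Section~\ref{sec:rev}, it suffices to prove both lemmas with
$R_\mrm{s}=I(\rvt;\rvv)-I(\rvt;\rvw)=I(\rvt;\rvv|\rvw)$.

\subsection{Achievability}

In Section~\ref{sec:ach}, include $w^N$ in $\omega$, in $e$ and in the
source factor of $\mu$. In the formula for $p(\rvs|\rve)$, the factor
$p(\rvt^N)$ becomes $p(\rvt^N|\rvw^N)$. So $h_e$ decreases by
$\beta I(\rvt;\rvw)$, and $h_e-h_r=R^-_\mrm{key}$ holds with the new
$R_\mrm{s}$. No other step changes.

\subsection{Converse}

The steps of~\eqref{eq:c1}, conditioned on $\rvw^N$, give
\[
nR-o(n)\le I(\rvk;\rvy^n,\rvv^N|\rvw^N)-I(\rvk;\rvz^n|\rvw^N)
\le I(\rvx^n;\rvy^n|\rvz^n)+I(\rvc;\rvv^N|\rvw^N).
\]
For $i\ne j$, the symbol $\rvw_i$ is produced by independent noise from
$\rvv_i$, which is part of $\rvt_j$. Therefore
\[
H(\rvv^N|\rvc,\rvw^N)\ge\sum_j H(\rvv_j|\rvt_j,\rvw^N)
=\sum_j H(\rvv_j|\rvt_j,\rvw_j),
\]
and so $I(\rvc;\rvv^N|\rvw^N)\le NI(\rvt;\rvv|\rvw)$, where
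$\rvt\to\rvu\to(\rvv,\rvw)$ for the same reason as before. The rest of
Section~\ref{sec:conv} applies, with $H(\rvv|\rvw,\rvt)$ as the function
minimized over the polytope.

\section{Conclusions}
\label{sec:concl}

The lower bound of~\cite{kdw} reduces to the two inequalities
in~\eqref{eq:idea}. The rate constraint gives one of them, and with it
agreement. The key rate gives the other, and with it secrecy. The source and
channel contributions to the key rate add because the conditional
probabilities of the word factor. Memorylessness enters the analysis of the
code only through Lemma~\ref{lem:good}, so one natural next step is to
establish that lemma for sources and channels with memory.

\end{document}
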